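\documentclass{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Compact differences of composition operators via horocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that two distinct linear-fractional composition
operators on the Hardy space or a weighted Bergman space of the ball $B_N$,
$N\geq 1$, have compact difference only when both are compact. The proof
follows the two inducing maps along a horocycle through an arbitrary point of
the ball, and it is the same in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

An analytic self-map $\varphi$ of the unit ball $B_N$ of ${\mathbb C}^N$,
$N\geq1$, induces the composition operator $C_\varphi f=f\circ\varphi$. We
consider these operators on the Hardy space $H^2(B_N)$ and the weighted Bergman
spaces $A^2_\alpha(B_N)$, $\alpha>-1$. These spaces consist of the analytic
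functions for which, respectively,
$$\|f\|^2=\sup_{0<r<1}\int_{\partial B_N}|f(r\zeta)|^2\,d\sigma(\zeta)
\qquad\mbox{or}\qquad
\|f\|^2=\int_{B_N}|f|^2\,d\nu_\alpha$$
is finite. Here $\sigma$ is surface measure and $\nu_\alpha$ is volume measure
weighted by $(1-|z|^2)^\alpha$, both scaled to have mass $1$. Let
${\mathcal H}$ be any one of these spaces. Its reproducing kernel is
$$K_w(z)=(1-\langle z,w\rangle)^{-\beta},$$
with $\beta=N$ for $H^2(B_N)$ and $\beta=N+1+\alpha$ for $A^2_\alpha(B_N)$.
A self-map of $B_N$ is \emph{linear-fractional} if it has the form
$\varphi=L/D$, where $L:{\mathbb C}^N\to{\mathbb C}^N$ and
$D:{\mathbb C}^N\to{\mathbb C}$ are complex affine and, as usual, $D$ has no
zero on $\overline{B_N}$.\footnote{The condition on $D$ excludes no self-map.
We have $|L|\leq|D|$ on $\overline{B_N}$. If the hyperplane $\{D=0\}$ meets
$B_N$, then $L$ vanishes on it. The same is true if it is tangent to the sphere
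at $\zeta$, since then $L(\zeta\cos\theta+v\sin\theta)=O(\theta^2)$ for each
unit vector $v\perp\zeta$. In both cases $L/D$ is constant, and can be rewritten
with $D=1$.} Such maps induce bounded operators on ${\mathcal H}$ \cite{CM}.

The study of compact differences $C_\varphi-C_\psi$ goes back to MacCluer
\cite{M} and to Shapiro and Sundberg \cite{SS}. For linear-fractional maps there
are only the obvious examples: either $\varphi=\psi$, or both maps have supremum
norm less than $1$. In the disk this is due to Bourdon \cite{B} and Moorhouse
\cite{Mo}. MacCluer and Weir \cite{MW} raised the question in the ball, and it
was settled independently by Heller, MacCluer and Weir
\cite[Theorems 2 and 4]{HMW} and by Jiang and Ouyang \cite[Theorem 3.1]{JO}.
Both proofs first use Julia--Carath\'eodory theory to match the values and
angular derivatives of the two maps at a boundary point. The proof in \cite{HMW}
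continues with a normal form for parabolic maps, Krein adjoints, a division into
cases by fixed points, and induction on the dimension. The proof in \cite{JO}
identifies the coefficients of the two maps group by group, using the
one-variable theorem and Taylor expansions along several curves. Choe, Koo, Wang
and Yang \cite{CKWY} later extended the result to linear combinations and to
maps between balls of different dimensions. (We have seen only the abstract of
\cite{CKWY}, so we cannot compare methods with that paper.)

The proof given in Section~2 needs none of the steps just listed. It shows
directly that $\varphi(z)=\psi(z)$ at any given point $z$, by following a
horocycle from $z$ to the boundary. The closest earlier argument, and the source
of the idea, is in \cite[Theorems 3 and 5]{HMW}. The same curves appear there as
horizontal lines in a half-space, and the pseudohyperbolic distance between
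their images is found to be constant for special pairs of maps, in particular
for parabolic maps in normal form. What we add is a description of these curves
that is visibly preserved by every linear-fractional map sending the endpoint to
the sphere. No normal form or preliminary matching of boundary data is then
required. Section~3, which is not needed for the main theorem, applies the same
geometry to linear combinations.

The pseudohyperbolic distance $\rho(u,v)\geq0$ between $u,v\in B_N$ is given by
\begin{equation}\label{rho}
1-\rho(u,v)^2=\frac{(1-|u|^2)(1-|v|^2)}{|1-\langle u,v\rangle|^2}
=|\langle k_u,k_v\rangle|^{2/\beta},
\end{equation}
where $k_w=K_w/\|K_w\|$. It vanishes only when $K_u$ and $K_v$ are proportional,
that is, when $u=v$. Compactness enters through the following form of a
necessary condition from \cite{MW} and \cite{Mo}, whose proof we include.

\begin{thm}\label{necessary}
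Suppose that $C_\varphi-C_\psi$ is compact on ${\mathcal H}$. If $|w_n|\to1$ and
$(1-|w_n|^2)/(1-|\varphi(w_n)|^2)$ is bounded away from $0$, then
$\rho(\varphi(w_n),\psi(w_n))\to0$.
\end{thm}

\begin{proof}
As $|w|\to1$ we have $\langle f,k_w\rangle=(1-|w|^2)^{\beta/2}f(w)\to0$ for
every polynomial $f$. The polynomials are dense, so $k_w\to0$ weakly, and hence
$\|(C_\varphi-C_\psi)^*k_w\|\to0$. Put $u=\varphi(w)$ and $v=\psi(w)$. Then
$(C_\varphi-C_\psi)^*K_w=K_u-K_v$, and the norm of this vector is at least the
distance from $K_u$ to the span of $K_v$. By (\ref{rho}) this gives
$$\|(C_\varphi-C_\psi)^*k_w\|^2\geq
\left(\frac{1-|w|^2}{1-|u|^2}\right)^{\beta}
\left[1-(1-\rho(u,v)^2)^\beta\right].$$
Now take $w=w_n$.
\end{proof}

\section{Results for two maps}

Here is the main theorem.

\begin{thm}\label{main}
Let $\varphi$ and $\psi$ be linear-fractional self-maps of $B_N$, $N\geq1$, and
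let $C_\varphi-C_\psi$ be compact on ${\mathcal H}$. Then $\varphi=\psi$, unless
$\|\varphi\|_\infty<1$ and $\|\psi\|_\infty<1$. In the latter case $C_\varphi$
and $C_\psi$ are both compact.
\end{thm}

Let $z\in B_N$ and $\zeta\in\partial B_N$. By a \emph{horocycle from $z$ to
$\zeta$} we mean a curve
\begin{equation}\label{horo}
\gamma(t)=\frac{z+ct\zeta}{1+ct},\qquad c\in{\mathbb C}\setminus\{0\},
\end{equation}
that is defined and lies in $B_N$ for \emph{every} real $t$. Note that
$\gamma(0)=z$ and that $\gamma(t)\to\zeta$ as $t\to\infty$.

\begin{lemma}\label{horolemma}
Let $z\in B_N$ and $\zeta\in\partial B_N$.
\begin{itemize}
\item[(a)] There is a horocycle from $z$ to $\zeta$, and every such horocycle
satisfies
\begin{equation}\label{height}
1-|\gamma(t)|^2=\frac{1-|z|^2}{|1+ct|^2}.
\end{equation}
\item[(b)] If $\gamma$ is a horocycle from $z$ to $\zeta$, and $\varphi$ is a
linear-fractional self-map of $B_N$ with $|\varphi(\zeta)|=1$, then
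$\varphi\circ\gamma$ is a horocycle from $\varphi(z)$ to $\varphi(\zeta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $|\zeta|=1$, for all complex $c$ and real $t$ we have
$$|1+ct|^2-|z+ct\zeta|^2
=1-|z|^2+2t\,\mathrm{Re}\,\bigl[c(1-\langle\zeta,z\rangle)\bigr].$$
The curve (\ref{horo}) is a horocycle exactly when this quantity is positive for
all real $t$, that is, when the coefficient of $t$ is zero. This proves
(\ref{height}), and shows that $c=i(1-\langle z,\zeta\rangle)$ gives a
horocycle.

(b) Write $\varphi=L/D$. The point $\gamma(t)$ is an affine combination of $z$
and $\zeta$, and $L$ and $D$ preserve affine combinations. Thus
$$\varphi(\gamma(t))=\frac{L(z)+ctL(\zeta)}{D(z)+ctD(\zeta)}
=\frac{\varphi(z)+at\varphi(\zeta)}{1+at},
\qquad a=\frac{cD(\zeta)}{D(z)}\neq0.$$
This curve lies in $B_N$ because $\varphi$ is a self-map.
\end{proof}

The lemma lets us compute both quantities in Theorem~\ref{necessary} along a
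horocycle.

\begin{thm}\label{key}
Let $\varphi$ and $\psi$ be linear-fractional self-maps of $B_N$, let $\gamma$
be a horocycle from $z$ to $\zeta$, and suppose that $|\varphi(\zeta)|=1$. Then
$$\lim_{t\to\infty}\frac{1-|\gamma(t)|^2}{1-|\varphi(\gamma(t))|^2}>0
\quad\mbox{and}\quad
\lim_{t\to\infty}\rho\bigl(\varphi(\gamma(t)),\psi(\gamma(t))\bigr)
\geq\rho\bigl(\varphi(z),\psi(z)\bigr).$$
\end{thm}

\begin{proof}
Let $c$ and $a$ be the constants in (\ref{horo}) for the horocycles $\gamma$ and
$\varphi\circ\gamma$. By (\ref{height}), the first quotient is a positive
constant times $|1+at|^2/|1+ct|^2$, so it has a positive limit.

Put $r(t)=\rho(\varphi(\gamma(t)),\psi(\gamma(t)))$. It suffices to show that
$r(t)$ either tends to $1$ or is constant. If $|\psi(\zeta)|<1$, then $r(t)\to1$
by (\ref{rho}). If $|\psi(\zeta)|=1$, then $\psi\circ\gamma$ is also a
horocycle, with constant $b$, say. In this case (\ref{rho}) and (\ref{height})
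give
$$1-r(t)^2=\frac{(1-|\varphi(z)|^2)(1-|\psi(z)|^2)}{|P(t)|^2},$$
where
$$P(t)=(1+at)(1+\overline{b}t)
-\langle\varphi(z)+at\varphi(\zeta),\,\psi(z)+bt\psi(\zeta)\rangle.$$
Since $P$ is a polynomial in the real variable $t$, either $|P(t)|\to\infty$ or
$P$ is constant. Accordingly, either $r(t)\to1$ or $r$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that one of the maps, say $\varphi$, has supremum norm $1$, so that
$|\varphi(\zeta)|=1$ for some $\zeta\in\partial B_N$. Given any $z\in B_N$, take
a horocycle $\gamma$ from $z$ to $\zeta$. The first limit in Theorem~\ref{key}
allows us to apply Theorem~\ref{necessary} with $w_n=\gamma(n)$. The second then
gives
$$\rho(\varphi(z),\psi(z))\leq
\lim_{n\to\infty}\rho(\varphi(w_n),\psi(w_n))=0.$$
Hence $\varphi=\psi$.

Finally, we recall why $C_\varphi$ is compact when $\|\varphi\|_\infty<1$. A
bounded sequence in ${\mathcal H}$ is a normal family, so it has a subsequence
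$\{f_n\}$ that converges uniformly on $\varphi(B_N)$. Then $\{f_n\circ\varphi\}$
converges uniformly on $B_N$, and therefore in ${\mathcal H}$.
\end{proof}

\section{Results for several maps}

Theorem~\ref{key} also yields the result of Choe, Koo, Wang and Yang
\cite{CKWY} on linear combinations, in the case of operators on ${\mathcal H}$.
We need only replace Theorem~\ref{necessary} by a standard device from
interpolation theory, the multiplication of a kernel function by Blaschke-type
factors.

\begin{thm}\label{combination}
Let $\varphi_1,\dots,\varphi_m$ be distinct linear-fractional self-maps of
$B_N$, and let $\lambda_1,\dots,\lambda_m$ be non-zero scalars. If
$T=\sum_j\lambda_jC_{\varphi_j}$ is compact on ${\mathcal H}$, then
$\|\varphi_j\|_\infty<1$ for every $j$.
\end{thm}

\begin{proof}
For each $u\in B_N$ there is an automorphism $\tau_u$ of $B_N$ with
$|\tau_u(x)|=\rho(x,u)$ for all $x\in B_N$ \cite[Theorem 2.2.2]{R}. Given
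$w\in B_N$, put $u_j=\varphi_j(w)$ and
$$f(x)=k_{u_1}(x)\prod_{j=2}^m\langle\tau_{u_j}(x),\tau_{u_j}(u_1)\rangle.$$
The product is analytic and bounded by $1$, so $\|f\|\leq1$. Since $f$ vanishes
at $u_2,\dots,u_m$, we have
\begin{equation}\label{product}
\|T^*k_w\|\geq|\langle Tf,k_w\rangle|
=|\lambda_1|\left(\frac{1-|w|^2}{1-|u_1|^2}\right)^{\beta/2}
\prod_{j=2}^m\rho(u_1,u_j)^2.
\end{equation}

Suppose that the conclusion fails. After renumbering, $|\varphi_1(\zeta)|=1$ for
some $\zeta\in\partial B_N$. The sets $\{\varphi_j=\varphi_1\}$, $j\geq2$, are
closed and nowhere dense in $B_N$, so some $z\in B_N$ lies in none of them. Let
$w\to\zeta$ along a horocycle from $z$. By Theorem~\ref{key}, the right side of
(\ref{product}) has a positive limit. This is impossible, since $k_w\to0$ weakly
and $T^*$ is compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} P.~S. Bourdon, \emph{Components of linear-fractional composition
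operators}, J. Math. Anal. Appl. \textbf{279} (2003), 228--245.

\bibitem{CKWY} B.~R. Choe, H.~Koo, M.~Wang and J.~Yang, \emph{Compact linear
combinations of composition operators induced by linear fractional maps},
Math. Z. \textbf{280} (2015), 807--824.

\bibitem{CM} C.~C. Cowen and B.~D. MacCluer, \emph{Linear fractional maps of the
ball and their composition operators}, Acta Sci. Math. (Szeged) \textbf{66}
(2000), 351--376.

\bibitem{HMW} K.~Heller, B.~D. MacCluer and R.~J. Weir, \emph{Compact
differences of composition operators}, arXiv:1006.2121 (2010).

\bibitem{JO} L.~Jiang and C.~Ouyang, \emph{Compact differences of composition
operators on holomorphic function spaces in the unit ball}, arXiv:1008.1675
(2010).

\bibitem{M} B.~D. MacCluer, \emph{Components in the space of composition
operators}, Integral Equations Operator Theory \textbf{12} (1989), 725--738.

\bibitem{MW} B.~D. MacCluer and R.~J. Weir, \emph{Linear-fractional composition
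operators in several variables}, Integral Equations Operator Theory \textbf{53}
(2005), 373--402.

\bibitem{Mo} J.~Moorhouse, \emph{Compact differences of composition operators},
J. Funct. Anal. \textbf{219} (2005), 70--92.

\bibitem{R} W.~Rudin, \emph{Function Theory in the Unit Ball of
${\mathbb C}^n$}, Springer, New York, 1980.

\bibitem{SS} J.~H. Shapiro and C.~Sundberg, \emph{Isolation amongst the
composition operators}, Pacific J. Math. \textbf{145} (1990), 117--152.

\end{thebibliography}

\end{document}
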